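\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\mubar}{{\bar\mu}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf The Hausdorff dimension of polymerized\\[4pt]
quantum gravity coupled to matter}
\end{center}

\bigskip
\noindent
{\bf Abstract.} We prove that the Hausdorff dimension $d_H$ is the inverse of
the susceptibility exponent $\gamma$ for polymerized two dimensional gravity
coupled to the critical $O(n)$ loop model, dense or dilute, with
$0<n\le\sqrt2$. This covers every central charge $-2<c\le 7/10$. It gives
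$d_H=4$ for Ising matter and $d_H=5$ for tricritical Ising matter, although the
dimensions of the unpolymerized surfaces are unknown. For $n<\sqrt2$ the whole
metric space converges to the stable tree that describes non-generic branched
polymers, and the random walk converges to a diffusion of spectral dimension
$2/(1+\gamma)$. No scaling hypothesis is used.

\bigskip\bigskip

Random surfaces that may touch one another first appeared in matrix models
\cite{das}, and Durhuus \cite{durhuus} extended the construction to any base
ensemble. As the fugacity of the contacts increases, the system passes from a
phase with one large surface to a phase of generic branched polymers. The
transition point is the polymerized model. Following earlier work on pure
gravity \cite{HA}, Harris and Wheater \cite{HW} argued that it has
$d_H=1/\gamma$ whenever the correlation function exponent of the base ensemble
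obeys $\eta_0>3$. They assumed a scaling form for the two-point function of the
base ensemble, and could check their condition only at $c=0$ and $c=-2$. They
also suggested that these models share a universality class with the
non-generic branched polymers of \cite{bialas,correia}, and left the spectral
dimension open.

Both of their examples now have rigorous scaling limits. Convergence to a stable
tree is known for $c=0$ \cite{FS} (see also \cite{dist}), and convergence to the
Brownian tree for $c=-2$ \cite{AFS}. Stufler \cite{stufler26} has found the
phase diagram when the component surfaces are those of pure gravity, reweighted
by a function of their size. There are also general theorems on trees of random
graphs \cite{SSS,archer}, which take the scaling of distances in the components
as a hypothesis. For other matter, Duplantier and Guitter have discussed
Hausdorff dimensions in terms of Liouville duality \cite{DG1}, and have obtained
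the phase diagram and susceptibility exponents of touching surfaces with $O(n)$
loops \cite{DG2}. We know of no proof of the value of $d_H$ for these models.
The obstacle is that distances must be controlled in all the component surfaces
at once, including atypical ones. Convergence in law of a single surface, as
recently announced for Fortuin--Kasteleyn maps \cite{FK}, does not by itself
give this control. In this letter we first reduce the problem, for any base
ensemble, to a moment bound on the radius. We then prove such a bound for the
$O(n)$ model. The main results are \rf{main} and the statements following it.

Take a base ensemble of finite connected graphs $B$ with weights $w_B\ge0$. Each
has $|B|\ge2$ points, listed in a fixed order, and one point is marked. Its
partition function and susceptibility are
\beq \cZ_0(\mubar)=\sum_B w_B\,e^{-\mubar|B|},\qquad
\chi_0(\mubar)=-\cZ_0'(\mubar).\eeq
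We suppose that the sum converges at its critical value $\mubar_0$, so that
$\PP(B)=w_Be^{-\mubar_0|B|}/\cZ_0(\mubar_0)$ is a probability distribution. Put
$K=|B|$. We require that $\PP(K=k)>0$ for all large $k$ and that
\beq \PP(K>k)\sim Ck^{-\alpha},\qquad \alpha=1-\gamma_0\in(1,2),\label{tail}\eeq
which says that the susceptibility exponent of the base ensemble is
$\gamma_0\in(-1,0)$. Throughout, $\sim$ means that the ratio tends to one, and
$C$ is a positive constant that may change from line to line. Let $M$ be the
greatest geodesic distance from the marked point of $B$, and define
\beq s_0=\sup\{s:\EE M^s<\infty\}.\label{s0}\eeq
Since $M\le K$ we have $s_0\ge\alpha$.

The polymerized graphs are built as in \cite{HW}. To each point of a base graph,
the marked one included, we attach either nothing or, with fugacity $\rho$,
another polymerized graph by its marked point. We call the constituent base
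graphs \emph{blocks}. With a weight $e^{-\mu}$ per point the partition function
is
\beq \cZ(\mu)=\cZ_0(\mubar),\qquad e^{-\mu}=e^{-\mubar}-\rho\cZ_0(\mubar).
\label{sub}\eeq
We work at the transition, $\rho=\rho_c=e^{-\mubar_0}/\chi_0(\mubar_0)$, where
$d\mu/d\mubar$ vanishes at $\mubar_0$. There \rf{tail} and \rf{sub} give
$\mu-\mu_c\sim C(\mubar-\mubar_0)^\alpha$ and
\beq \Delta\equiv1-\rho_ce^{\mubar}\chi_0(\mubar)\sim C(\mu-\mu_c)^\gamma,
\qquad \gamma=1-\frac1\alpha .\label{gamma}\eeq
The susceptibility $\chi=-\cZ'$ diverges like $1/\Delta$, which is the result of
\cite{durhuus}. Let $\PP_N$ be the canonical ensemble of polymerized graphs $G$
with $N$ points. An event holds \emph{with high probability} if its
$\PP_N$-probability tends to one as $N\to\infty$. We define $d_H$ by
\beq \frac1{d_H}=\inf\{\beta:\ \diam G\le N^\beta
\mbox{ with high probability}\}.\label{dH}\eeq
Whenever we obtain a scaling limit, $d_H$ will also be its Hausdorff dimension
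as a metric space.

To study distances we compare $G$ with a branching process, following the method
of \cite{stufler20,FS}. Put $\theta=1/\EE K=\rho_ce^{\mubar_0}\cZ_0(\mubar_0)$
and grow a tree $T$ as follows. With probability $1-\theta$ a node is a leaf.
Otherwise it carries a block drawn from $\PP$, and has one child for each point
of the block. The mean number of children is one. Gluing the marked point of
each block to the point represented by the node that carries it produces a graph
$G$. Each node $v$ represents a point $\pi(v)$ of $G$, and each point is
represented by exactly one leaf. A configuration with blocks $B_1,\dots,B_j$ has
$N=1+\sum_i(|B_i|-1)$ points and probability
\beq (1-\theta)^Ne^{-\mubar_0(N-1)}\prod_{i=1}^j\rho_cw_{B_i}.\eeq
Hence conditioning $T$ to have $N$ leaves gives exactly $\PP_N$.

The offspring distribution is critical and aperiodic with a tail of the form
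\rf{tail}. For such trees Kortchemski \cite[results (I), (II) and
Corollary 3.3]{kort} proved two facts. First,
\beq \PP(T\mbox{ has $N$ leaves})\sim CN^{-1-1/\alpha}.\label{leaves}\eeq
Second, there is a constant $A>0$ such that under $\PP_N$ the tree $T$, with
distances divided by $AN^\gamma$ and with the uniform measure on its leaves,
converges in law to the $\alpha$-stable tree $\cT_\alpha$. Here and below,
convergence of spaces is in the rooted Gromov--Hausdorff--Prokhorov sense. The
limit is compact and has Hausdorff dimension $\alpha/(\alpha-1)=1/\gamma$
\cite{DLG}. In particular, with high probability every node has generation
$|v|\le N^\gamma\log N$.

Next we estimate the largest radius $M_N$ among the blocks of $G$. List the
nodes in depth-first order and cut the list after each leaf. This gives $N$
groups, each a geometric number of blocks followed by a leaf. Give a group the
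value $\xi=\sum(|B|-1)-1$, summed over its blocks. Then $\xi\ge-1$ has mean
zero, span one and a tail of the form \rf{tail}. By the cycle lemma, the
unordered collection of groups under $\PP_N$ is distributed as $N$ independent
groups conditioned on $\xi_1+\dots+\xi_N=-1$. By the local limit theorem this
condition has probability $\sim CN^{-1/\alpha}$, while a sum of
$\lfloor N/2\rfloor$ terms takes any given value with probability at most
$CN^{-1/\alpha}$. So the conditioning multiplies the probability of an event
that involves only $\lceil N/2\rceil$ of the groups by at most a constant.
Applying this to each half gives
\beq \PP_N(M_N>L)\le CN\,\PP(M>L),\qquad
\PP_N(M_N\le L)\le C\bigl(1-\theta\,\PP(M>L)\bigr)^{N/2}.\label{max}\eeq
If $s<s_0$ it follows that $M_N\le N^{1/s}$ with high probability. If $s>s_0$
then $N\PP(M>N^{1/s})$ is unbounded, so $\PP_N(M_N>N^{1/s})\to1$ along a
subsequence. As $\diam G\ge M_N$, we conclude that $d_H\le s_0$.

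Give the edge of $T$ from a node to its child $i$ the length $d_B(i)$, the
distance of $i$ from the marked point of the block. The total length $S(v)$ of
the path from the root to $v$ is the distance of $\pi(v)$ from the marked point
of $G$. If $v\wedge v'$ is the last common ancestor of $v$ and $v'$, then
\beq 0\le S(v)+S(v')-2S(v\wedge v')-d_G(\pi(v),\pi(v'))\le2M_N.\label{pair}\eeq
Define a random variable $D$ by
\beq \PP(D=R)=\theta\,\EE\,\#\{i\in B:d_B(i)=R\}.\label{D}\eeq
This is the normalized critical two-point function of the base ensemble. For
$s<s_0$ and any $k\ge1$ we have
$\PP(D>R)\le k\PP(M>R)+\EE[K;K>k]\le C(kR^{-s}+k^{1-\alpha})$. The choice
$k=R^{s/\alpha}$ gives
\beq \PP(D>R)\le CR^{-s\gamma},\qquad s<s_0.\label{Dtail}\eeq

Let $S_L(v)$ be defined like $S(v)$ with every edge length capped at $L$, and
let $\kappa_L=\EE\min(D,L)$. In the unconditioned tree, the expected number of
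nodes of generation $j$ with a given sequence of ancestral edge lengths equals
the probability of that sequence for $j$ independent copies of $D$. This follows
from \rf{D} by induction on $j$. The capped lengths have variance at most
$L\kappa_L$. We apply Bernstein's inequality, sum over $j\le N^\gamma\log N$ and
divide by \rf{leaves}, to find
\beq \PP_N\Bigl(\max_v\bigl|S_L(v)-\kappa_L|v|\bigr|>x\Bigr)\le o(1)+
CN^3\exp\left(-\frac{x^2}{2L(\kappa_LN^\gamma\log N+x)}\right).\label{bern}\eeq
We use three choices of $L$ and $x$. In each the right hand side tends to zero.

\smallskip\noindent
i) Take $L=1$ and $x=N^{2\gamma/3}$. With high probability
$S(v)\ge\kappa_1|v|-N^{2\gamma/3}$ for all $v$, where $\kappa_1>0$. The distance
from the marked point to a uniformly chosen point is therefore at least of order
$N^\gamma$, and $d_H\le1/\gamma$.

\smallskip\noindent
ii) Let $0<s<\min(s_0,1/\gamma)$, and take $L=N^{1/s}$ and $x=L\log^2N$. By
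\rf{Dtail}, $\kappa_L\le CL^{1-s\gamma}=CLN^{-\gamma}$. With high probability
$M_N\le L$, so that $S=S_L$ and $\diam G\le CN^{1/s}\log^2N$. Thus $d_H\ge s$.
Together with the two upper bounds this proves that, \emph{for every base
ensemble as above},
\beq d_H=\min\left(\frac1\gamma,\,s_0\right).\label{general}\eeq

\smallskip\noindent
iii) Suppose that $s_0>1/\gamma$ and choose $s$ between them. Then
$\kappa=\EE D$ is finite by \rf{Dtail}. Take $L=N^{1/s}$ and
$x=N^\gamma/\log N$. With high probability $M_N\le L=o(N^\gamma)$ and $S=S_L$.
Since $\kappa_L\to\kappa$, we find that
$N^{-\gamma}\max_v|S(v)-\kappa|v||\to0$ in probability. By \rf{pair} the
surjection $\pi$ then multiplies all distances by $\kappa$, up to a uniform
error $o(N^\gamma)$. It also carries the uniform measure on leaves to the
uniform measure on points. Therefore, \emph{if $s_0>1/\gamma$},
\beq \left(G,\ \frac{d_G}{\kappa AN^\gamma},\ \mbox{uniform measure}\right)
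\longrightarrow\cT_\alpha\quad\mbox{in law under }\PP_N.\label{limit}\eeq

\smallskip
To compare with \cite{HW}, suppose that $M$ scales as $K^{\nu_0}$. Then
$s_0=(1-\gamma_0)/\nu_0$, and \rf{general} reproduces both branches of the
formula found there. With Fisher scaling, $s_0>1/\gamma$ becomes $\eta_0>3$. The
advantage of \rf{general} and \rf{limit} is that a lower bound on $s_0$ is
enough to apply them.

The remaining exponents follow when $s_0>1/\gamma$. Let $\cH(R,\mu)$ be the
partition function of graphs with a second marked point at distance $R$ from the
first. Let $\phi(\omega,\mubar)$ be the Laplace transform in $R$ of the
corresponding base quantity, divided by $\chi_0(\mubar)$. Summing over the chain
of blocks between the two points gives the identity \cite{HW}
\beq \sum_R\cH(R,\mu)e^{-\omega R}
=\chi(\mu)\,\frac{\Delta\,\phi}{1-(1-\Delta)\phi}.\label{twopt}\eeq
Since $\kappa<\infty$, dominated convergence gives
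$\phi=1-\kappa\omega+o(\omega)$ as $\omega\downarrow0$ and
$\mubar\downarrow\mubar_0$. At $\omega=\omega'\Delta/\kappa$ the fraction in
\rf{twopt} tends to $1/(1+\omega')$. So the two-point function scales to a pure
exponential with mass $\Delta/\kappa\sim C(\mu-\mu_c)^\gamma$, and in this sense
$\nu=\gamma$. At $\mu_c$ the right hand side of \rf{twopt} is proportional to
$\phi/(1-\phi)$. By the renewal theorem $\cH(R,\mu_c)$ tends to a positive
constant, which is the statement $\eta=1$.

For the random walk, give each edge of $G$ unit resistance. Effective resistance
is a metric, is bounded by $d_G$, and adds across cut points. So \rf{pair},
\rf{bern} and case iii) apply to it with the same $M_N$, and \rf{limit} holds
for the resistance metric with some $\kappa'\in(0,\kappa]$ in place of $\kappa$.
Croydon \cite{croydon} proved that when compact spaces with resistance metrics
and measures of full support converge in this sense, the associated Markov
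processes converge in law. Consequently the walk that crosses each edge of $G$
at rate one, with time measured in units of $\kappa'AN^{1+\gamma}$, converges to
Brownian motion on $\cT_\alpha$. The spectral dimension of that diffusion is
\cite{CH}
\beq d_s=\frac{2\alpha}{2\alpha-1}=\frac2{1+\gamma}.\label{ds}\eeq

We now turn to matter. In the rigid $O(n)$ model \cite{BBG} a planar
quadrangulation carries disjoint self-avoiding loops, which enter and leave each
face they visit through opposite sides. The weights are $g$ per empty face, $h$
per visited face and $n=2\cos\pi b$ per loop, with $0<b<1/2$. We take the
couplings on the non-generic critical line,
\beq g=\frac3{2+b^2}\left(h-\frac{2-n}{2b^2}h^2\right),\qquad
0<g\le\frac{3h}{2(b^2-2b+3)}.\label{line}\eeq
Equality in the upper bound gives the dilute point, and the rest of the line is
the dense phase. Our base ensemble consists of these quadrangulations of the
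sphere with one marked vertex, each weight being divided by the order of the
automorphism group. Distances are ordinary graph distances, and paths may cross
the loops. Since $g>0$, every size $K\ge3$ occurs. We must establish \rf{tail}
and bound $s_0$.

Let $F_p(u)$ be the partition function for a rooted disc of perimeter $2p$, with
an extra weight $u$ per vertex. Let $\EE_p$ denote expectation for this disc at
$u=1$, and let $V$ be its number of vertices. Put
\beq (\sigma,\tau)=\left\{\begin{array}{ll}
(\frac32+b,\ 2)&\mbox{dilute},\\[3pt]
(\frac32-b,\ 2-2b)&\mbox{dense},\end{array}\right.\eeq
so that $\tau=\sigma+\frac12-b>1$ in both cases. We quote three theorems about
the limit $p\to\infty$:
\beq F_p(1)\sim Ch^{-p}p^{-\sigma-1/2},\qquad \EE_pV\sim Cp^\tau,\qquad
p^{-\tau}V\to\Omega\ \mbox{ in law},\label{inputs}\eeq
where $0<\Omega<\infty$ almost surely. The first was found in \cite{BBG} and
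made rigorous by Budd and Chen \cite{budd}. The second is
\cite[Proposition 9]{budd}. The third is the main theorem of A\"id\'ekon,
Da~Silva and Hu \cite{ADH}.

The \emph{gasket} of a disc is the component of the boundary that remains when
all edges crossed by loops are deleted. It is a bipartite map with weight $u$
per vertex and weight
\beq q_k=g\,\delta_{k,2}+nh^{2k}F_k(u)\label{q}\eeq
per inner face of degree $2k$ \cite{BBG}. The second term describes a
\emph{hole}, filled by a ring of $2k$ visited faces around an independent disc
of perimeter $2k$. The ring has no vertices of its own. For bipartite maps with
arbitrary weights $q_k$, let $W_p$ and $W$ be the generating functions of rooted
discs and of unrooted spheres. Let $Q$ be the series solving
$Q=u+\sum_k\binom{2k-1}{k}q_kQ^k$. With $u$ and the $q_k$ treated as independent
variables, we have the standard formulae
\beq \frac{\partial W_p}{\partial u}=\binom{2p}{p}Q^p,\qquad
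\frac{\partial W_p}{\partial q_k}
=\frac{p}{2(p+k)}\binom{2p}{p}\binom{2k}{k}Q^{p+k},\qquad
\frac{\partial^2W}{\partial u^2}=\log\frac Qu .\label{maps}\eeq
The first comes from the bijection of \cite{BDG}. The others follow from it by
integration, using $\partial_{q_k}Q=\frac12\binom{2k}{k}Q^k\partial_uQ$ and
$\partial_{q_k}W=W_k/2k$. All these series have non-negative coefficients, so we
may substitute \rf{q}. This makes $Q$ an increasing function $Q(u)$. We put
$z=4hQ(u)$; on the line \rf{line} one has $z=1$ at $u=1$ \cite{BBG,budd}. By
\rf{inputs} and \rf{maps}, the mean number of vertices in the gasket is
\beq m_p=\binom{2p}{p}\frac{Q(1)^p}{F_p(1)}\sim Cp^\sigma.\label{mp}\eeq

The value of $\gamma_0$ for this model is well known \cite{kostov,BBG}. We need
it in the precise form \rf{tail}, so we derive that from \rf{inputs}. For
$u\le1$ define
\beq f_p(u)=\frac{F_p'(u)}{\binom{2p}{p}Q(u)^p},\qquad
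a_k=\frac n2\,16^{-k}\binom{2k}{k}^2 .\eeq
Then $a_k\le n/(2\pi k)$, with ratio tending to one, and
$f_p(1)=\EE_pV/m_p\sim Cp^{1/2-b}$. A marked vertex lies either in the gasket or
inside a hole. As in the study of nested loops \cite{BBD,budd}, \rf{q} and
\rf{maps} therefore give
\beq f_p(u)=1+\sum_{k\ge1}\frac p{p+k}\,a_kz^{2k}f_k(u).\label{f}\eeq
The function $f_p$ is the sum of the series obtained by iterating \rf{f}, whose
$j$th term counts vertices enclosed by exactly $j$ loops. From this and \rf{f}
we read off
\beq f_p(u)\le f_p(1),\qquad f_p(u)\le f_{jp}(u)\le jf_p(u)\quad(j=1,2,\dots).
\label{mono}\eeq

Write $u=e^{-t}$ and $\ell=t^{-1/\tau}$, and let $t\downarrow0$. If
$p/\ell\to x>0$, then \rf{inputs} gives
\beq z^p\frac{f_p(u)}{f_p(1)}=\frac{\EE_p[Vu^{V-1}]}{\EE_pV}\longrightarrow
\psi(x)=C\,\EE\bigl[\Omega e^{-x^\tau\Omega}\bigr],\label{psi}\eeq
and $0<\psi(x)\le Cx^{-\tau}$. Take $k=\lceil\ell\rceil$ and $j\ge2$, and divide
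\rf{psi} at $p=jk$ by \rf{psi} at $p=k$. By \rf{mono} the factors of $f$
contribute between $1/j$ and $j$. So every limit point $y$ of $\ell\log(1/z)$
obeys
\beq \left|(j-1)y-\log\frac{\psi(1)}{\psi(j)}\right|\le\log j .\eeq
Thus $y$ is finite, and letting $j\to\infty$ shows that it is unique. It cannot
vanish, because $\psi(j)\ge\psi(1)/j$ for all $j$ would contradict $\tau>1$.
Hence $\log(1/z)\sim y/\ell$ with $0<y<\infty$.

On the sphere, $\chi_0-\cZ_0$ counts surfaces with two distinct marked vertices.
We take the gasket to be the component of the first vertex, and ask whether the
second lies in it or inside a hole. By \rf{maps},
\beq \chi_0(t)-\cZ_0(t)=u^2\left(\log\frac{Q(u)}u+\Phi(u)\right),\qquad
\Phi(u)=\sum_{k\ge1}\frac{a_k}kz^{2k}f_k(u).\label{sphere}\eeq
This is finite at $t=0$, and since $K\ge3$ so are $\cZ_0(0)$ and $\chi_0(0)$.
Multiply \rf{f} by $a_pf_p(1)/p$ and sum over $p$. Then multiply \rf{f} at $u=1$
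by $a_pz^{2p}f_p(u)/p$ and sum over $p$. Both sums converge, because
$a_pf_p(1)^2/p\sim Cp^{-1-2b}$. Their double sums are equal by the symmetry of
$1/(p+k)$, and subtracting leaves
\beq \Phi(1)-\Phi(u)=\sum_{p\ge1}\frac{a_p}p\,(1-z^{2p})f_p(1)f_p(u).\eeq
The summand is at most $Cp^{-1-2b}\min(1,p/\ell)$, and $0<2b<1$. So \rf{psi} and
dominated convergence give
\beq \Phi(1)-\Phi(u)\sim C\ell^{-2b}\int_0^\infty x^{-1-2b}
(1-e^{-2yx})\,e^{yx}\psi(x)\,dx ,\eeq
where the integral is finite and positive. The other terms in \rf{sphere},
including $\cZ_0$, vary by only $O(1/\ell)$. Hence $\mubar_0=0$ and
$\EE[K(1-e^{-tK})]\sim Ct^{2b/\tau}$. Karamata's Tauberian theorem
\cite[Corollary 8.1.7]{BGT} gives $\EE[K;K>k]\sim Ck^{-2b/\tau}$. Summation by
parts then yields \rf{tail}, with
\beq \gamma_0=-\frac{2b}\tau,\qquad
\gamma=\frac{2b}{\tau+2b}=\left\{\begin{array}{ll}
b/(1+b)&\mbox{dilute},\\ b&\mbox{dense}.\end{array}\right.\label{gOn}\eeq

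It remains to bound $s_0$. We use paths that stay in one gasket until they cross
a loop into the next. Gasket distances were analysed by Le~Gall and Miermont
\cite{LGM}, and were used in \cite{dup} in a heuristic argument about the whole
surface. Here they serve only as upper bounds. Fix $\delta$ and $s$ with
\beq \tfrac12-b<\delta<\tfrac12+b,\qquad 1\le s<2(\sigma+\delta).
\label{range}\eeq
Let $X\ge1$ be the diameter of the gasket in its own graph metric. We claim that
\beq \EE_pX^s\le C\,m_p\,p^\delta\qquad\mbox{for all }p\ge1.\label{gasket}\eeq

Let $J$ be the number of vertices of the gasket. Write $\EE_p^\bullet$ for
expectation in the ensemble where one of them is marked, so that
\beq \EE_pX^s=m_p\,\EE^\bullet_p[X^s/J],\qquad \EE_p^\bullet[1/J]=1/m_p .
\label{bias}\eeq
The marked gasket is coded by a labelled forest \cite{BDG,JS}; we use the form
given in \cite[Section 2]{marzouk}. The forest consists of $p$ independent
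finite Galton--Watson trees. A node has no children with probability $1/Q(1)$,
and $k\ge1$ children with probability $\binom{2k-1}{k}q_kQ(1)^{k-1}$. Since the
trees are finite, the mean number of children is at most one. We regard the
roots as the children of an extra node with label zero. In a family of $k$
children, the label increments from the parent to the first child and between
successive children form a uniform sequence of $k$ integers $\ge-1$ with sum
zero. Different families are independent given the forest. The leaves are the
$J-1$ unmarked vertices. Their labels are, up to a common shift, their distances
from the marked vertex. In particular $X\le2+4\max|\mbox{label}|$, with the
maximum taken over leaves.

The increments in a family are independent centred variables, with law
$2^{-i-2}$ on $i\ge-1$, conditioned to sum to zero. By the local limit theorem,
any set of at most $k/2$ of them has a bounded density with respect to the
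unconditioned law. The displacement of the $j$th child from its parent is, up to
sign, a sum of $\min(j,k-j)$ increments. It has mean zero by exchangeability,
and its $r$th absolute moment is at most $C(k-j)^{r/2}$ for each fixed $r\ge2$.

Explore the forest in depth-first order, keeping a stack of the nodes that have
been found but not yet explored. The stack starts with the $p$ roots; let $Y$ be
its greatest size. The sum of $k-j$ along the ancestral line of a leaf counts
nodes that are in the stack when that leaf is reached, so it is at most $Y$. By
the Marcinkiewicz--Zygmund and Minkowski inequalities, each label therefore has
$r$th absolute moment at most $CY^{r/2}$, given the forest. Summing over leaves
and using Jensen's inequality, we get
\beq \EE^\bullet_p[X^s\mid\mbox{forest}]\le CJ^\epsilon\,Y^{s/2},\qquad
\epsilon=s/r.\label{labels}\eeq
By \rf{range} we can choose $r$ so large that $\epsilon<1$ and
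$s/2-(1-\epsilon)\sigma\le\delta$.

The size of the stack is a non-negative supermartingale, so it reaches an
integer level $k\ge p$ with probability at most $p/k$. When it first does so, at
least $k$ independent trees remain unexplored. Given that this happens, $J$ is
stochastically at least as large as it is under $\EE^\bullet_k$. Jensen's
inequality and the second identity in \rf{bias} then give
\beq \EE_p^\bullet\bigl[J^{\epsilon-1};\,Y\ge k\bigr]\le
\frac pk\,m_k^{\epsilon-1}.\label{stack}\eeq
We sum over the ranges $2^ip\le Y<2^{i+1}p$. By \rf{mp}, \rf{bias}, \rf{labels}
and \rf{stack},
\beq \EE_pX^s\le Cm_p\sum_{i\ge0}2^{-i}(2^ip)^{s/2-(1-\epsilon)\sigma}
\le Cm_p\,p^\delta\sum_{i\ge0}2^{-i(1-\delta)} .\eeq
Since $\delta<1$, this proves \rf{gasket}.

Now we add up the nested gaskets. By \rf{q} and \rf{maps}, the mean number of
holes of degree $2k$ in the gasket of a disc of perimeter $2p$ is
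\beq \Lambda_{pk}=\frac{nh^{2k}F_k(1)}{F_p(1)}\,
\frac{\partial W_p}{\partial q_k}=\frac p{p+k}\,a_k\,\frac{m_p}{m_k}.\eeq
This matrix contracts the right hand side of \rf{gasket}. Indeed
$a_k\le n/(2\pi k)$ and $x^{\delta-1}/(p+x)$ is decreasing, so
\beq \sum_{k\ge1}\Lambda_{pk}\,m_kk^\delta\le
m_p\,\frac n{2\pi}\int_0^\infty\frac{p\,x^{\delta-1}}{p+x}\,dx
=\lambda\,m_p\,p^\delta,\qquad \lambda=\frac{\cos\pi b}{\sin\pi\delta},
\label{contract}\eeq
and $\lambda<1$ by \rf{range}. The same ratio governs the limiting cascade of
loop lengths found by Chen, Curien and Maillard \cite{CCM}. What we need here is
that the inequality \rf{contract} holds for every finite $p$.

Let $X_j$ be the largest diameter of a gasket enclosed by exactly $j$ loops, or
zero if there is none. Bounding the maximum by the sum, and using \rf{gasket}
and \rf{contract}, we have $\EE_pX_j^s\le C\lambda^jm_pp^\delta$. Each inner
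gasket is joined by an edge of its ring to the gasket that surrounds it. So
every vertex is within distance $2\sum_jX_j$ of the root, and Minkowski's
inequality gives, for the diameter of the whole disc,
\beq \EE_p[\diam^s]\le C\Bigl(\sum_{j\ge0}\lambda^{j/s}\Bigr)^s m_p\,p^\delta
\le Cp^{\sigma+\delta}.\label{disc}\eeq

Finally we pass to the sphere. A sphere with $K$ vertices has $K-2$ faces, each
with at least two sides not crossed by a loop. It thus has at least
$2(K-2)\ge2K/3$ uncrossed oriented edges. Opening one of them into a face of
degree two gives a disc with $p=1$. This operation is injective and preserves
weights and distances, so
$\cZ_0(0)\,\EE M^s\le\frac32F_1(1)\,\EE_1[\diam^s]<\infty$. Letting
$\delta\uparrow\frac12+b$ in \rf{range}, we obtain
\beq s_0\ge2\sigma+1+2b=2(\tau+2b)=\frac{4b}\gamma .\label{s0On}\eeq

We can now combine \rf{s0On} with \rf{general}. The condition $4b\ge1$ is the
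same as $n\le\sqrt2$. \emph{For the polymerized $O(n)$ model at any point of the
line \rf{line}, with $0<n\le\sqrt2$,}
\beq d_H=\frac1\gamma=\left\{\begin{array}{ll}
1+1/b&\mbox{dilute},\\ 1/b&\mbox{dense}.\end{array}\right.\label{main}\eeq
\emph{Both the diameter and the distance from the marked point to a random point
are $N^{\gamma+o(1)}$ in probability. If $n<\sqrt2$ then $s_0>1/\gamma$, so in
addition the graphs converge to the stable tree as in \rf{limit}, $\eta=1$, and
the random walk converges to a diffusion with $d_s=2/(1+\gamma)$. If
$\sqrt2<n<2$ then $4b/\gamma\le d_H\le1/\gamma$.}

With the usual identification, the central charge is $c=1-6b^2/(1+b)$ at the
dilute point and $c=1-6b^2/(1-b)$ in the dense phase. Thus \rf{main} covers
$0<c\le7/10$ in the first case and $-2<c\le1/2$ in the second. The dilute model
with $n=1$ is in the Ising class. It has $\gamma=1/4$, $d_H=4$ and $d_s=8/5$,
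and its limit is the stable tree of index $4/3$. The dilute model with
$n=\sqrt2$ is in the tricritical Ising class and has $d_H=5$. At $n=\sqrt2$ we
have proved the value of the exponent but not the existence of a scaling limit.

We have not determined $d_H$ for $n>\sqrt2$, and we do not expect $\sqrt2$ to be
the exact threshold. A heuristic argument suggests, however, that no further
unitary minimal model obeys $d_H=1/\gamma$. These models are the dilute points
$b=1/m$, and under scaling the relation requires the base ensemble to have
dimension at least $m$. The dimension of Liouville quantum gravity with
$0\le c<1$ is at most $2\sqrt6<5$ \cite{ding}. If the discrete surfaces share
that dimension, the relation fails for all $m\ge5$.

The non-generic branched polymers of \cite{bialas} with $0<\gamma<1/2$ are
critical Galton--Watson trees with an offspring tail of the form \rf{tail}, and
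they too converge to $\cT_\alpha$ \cite{duq}. For $n<\sqrt2$ our results
therefore establish the common universality class proposed in \cite{HW}, for the
metric, the volume measure and the diffusion. In particular \rf{ds} agrees with
the spectral dimension found for those polymers in \cite{correia}. In this range
the matter affects the limiting geometry only through $\gamma$ and the units of
length and time.

\end{document}
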